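\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\udim}{\overline{\dim}_H\,}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title[Dimension of harmonic measure]{Maximal functions and a short proof of
the 5-decimal bound on the dimension of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Albert, Badger, and Genschaw that
harmonic measure on a domain in $\RR^n$, $n\geq3$, has Hausdorff dimension at
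most $n-(n-1)^{-(2n+6.12\sqrt n)}$. The proof yields $n-2/(1+6n3^n)$, which is
less than $2.996$ when $n=3$. Like Colbrook and Sadeghi, who recently obtained
much stronger bounds, we estimate the integral of $|\nabla v|^2/v$ for a
smoothed potential $v$ in two ways. The new observation is that the integrand
is dominated by the Hardy--Littlewood maximal function of $\Delta v$. The
dimension drop then follows from one integration by parts and the weak type
$(1,1)$ inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Start a Brownian motion at a point $p$ of a domain $\Omega\subset\RR^n$ and
stop it when it first reaches $\partial\Omega$. The probability
$\omega^p_\Omega(F)$ that it stops in a Borel set $F$ is the \emph{harmonic
measure} of $F$ with \emph{pole} $p$. This is a harmonic function of $p$
\cite{Kakutani}, so all poles give the same null sets. We study the
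\emph{upper Hausdorff dimension}
\[
\udim\omega_\Omega:=\inf\{\dim_H F: F\text{ Borel},\
\omega^p_\Omega(\RR^n\setminus F)=0\}.
\]
\emph{Bourgain's constant} $b_n$ is the largest number such that
$\udim\omega_\Omega\leq n-b_n$ for all domains $\Omega\subset\RR^n$. Jones and
Wolff \cite{JW} proved that $b_2=1$. For $n\geq3$, Wolff's snowflakes
\cite{Wolff} show that $b_n<1$, and Bourgain \cite{Bourgain} proved that
$b_n>0$.

Bourgain's proof sorts cubes according to the Hausdorff content of the boundary
inside them and runs a stopping time argument on the resulting tree. Badger and
Genschaw \cite{BG} extracted numerical bounds from it, and a thorough
optimization of the method led to the following result.

\begin{oldtheorem}[{Albert--Badger--Genschaw \cite[Theorems 1.1 and 7.2]{ABG}}]
\label{t:abg}
For all $n\geq2$,
\begin{equation}\label{e:abg}
b_n\geq(n-1)^{-(2n+6.12\sqrt n)}.
\end{equation}
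In addition, $b_3\geq1.0118\times10^{-5}$, $b_4\geq1.206\times10^{-7}$, and
$b_5\geq8.006\times10^{-10}$.
\end{oldtheorem}

Two independent preprints have since gone much further by other methods.
Colbrook and Sadeghi \cite{CS} and Badger and Jain \cite{BJ} both prove that
$b_n>1-e^{-2}$ for all $n\geq3$. The second paper also contains a new proof
that $b_n>0$, by compactness of invariant distributions of blow-ups. The
simplest earlier route to Theorem \ref{t:abg} that we know is the proof of the
first theorem of \cite{CS}.

\begin{oldtheorem}[{Colbrook--Sadeghi \cite[Theorem 1.1]{CS}}]\label{t:cs}
For all $n\geq3$, we have $b_n\geq2/3$.
\end{oldtheorem}

\subsection{Results and proof strategy}

The contribution of this note is a simpler proof. The bound that it gives lies
between those of Theorems \ref{t:abg} and \ref{t:cs}.

\begin{theorem}\label{t:main}
For all $n\geq3$,
\begin{equation}\label{e:main}
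b_n\geq\frac{2}{1+6n3^n}.
\end{equation}
\end{theorem}

\begin{corollary}\label{c:abg}
Theorem \ref{t:abg} holds. Moreover, $b_3>4\times10^{-3}$, $b_4>10^{-3}$, and
$b_5>2\times10^{-4}$.
\end{corollary}

The case $n=2$ of \eqref{e:abg} is the Jones--Wolff theorem itself. It is
quoted in \cite{ABG}, and we quote it as well.

Here is the idea. Suppose that $\udim\omega_\Omega>n-\rho$, and let $v$ be the
Green function mollified at a small scale $r$. Away from the pole, $\Delta v$
is the mollified harmonic measure. For a well chosen pole, nearly all of its
mass lies where $\Delta v\lesssim r^{-\rho}$ and $v\lesssim r^{2-\rho}$. By the
second estimate and an integration by parts, $\int|\nabla v|^2/v$ is at least
about $(2-\rho)\log(1/r)$. On the other hand,
$|\nabla v|^2/v\leq 6n\,M(\Delta v)$, where $M$ is the maximal operator. By the
first estimate and the weak type inequality, $\int M(\Delta v)$ is at most
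about $3^n\rho\log(1/r)$. Hence $2-\rho\leq6n3^n\rho$, which is \eqref{e:main}.

The plan of estimating $\int|\nabla v|^2/v$ from both sides, and the way to
bound it from below, are due to Colbrook and Sadeghi. We depart from their
proof in two places. Their upper bound is an entropy inequality
\cite[Lemma 3.1]{CS}, proved by sliding paraboloids, a weighted area formula, a
renormalized integral over the openings of the paraboloids, and an absorption
argument. We replace it with the two elementary lemmas of \S\ref{s:maximal}.
They also pass to equilibrium measures and localize heat extensions with cutoff
functions and Fatou's lemma \cite[Lemmas 2.1 and 2.2]{CS}. We localize instead
by moving the pole (\S\ref{s:green}). The proof is completed in
\S\ref{s:bounds}. It uses no Hausdorff contents, barriers, stopping time trees,
or numerical optimization. A closing remark shows that Theorem \ref{t:cs} also
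follows once one step of the paraboloid argument is put back.

Throughout, $B(x,t)$ is an open ball, $|E|$ is the Lebesgue measure of $E$, and
$\sigma$ is the uniform probability measure on the unit sphere.

\section{Two estimates with maximal functions}\label{s:maximal}

The \emph{Hardy--Littlewood maximal function} of $f\in L^1(\RR^n)$ is
\[
Mf(x):=\sup_{t>0}\frac{1}{|B(x,t)|}\int_{B(x,t)}|f|.
\]
By the Vitali covering lemma (see \cite[Theorem 7.4]{Rudin}),
\begin{equation}\label{e:weak}
|\{Mf>\lambda\}|\leq 3^n\|f\|_1/\lambda\quad\text{for all }\lambda>0.
\end{equation}
We use this in the following standard form.

\begin{lemma}[logarithmic growth]\label{l:log}
Let $f\in L^1(\RR^n)$ satisfy $|f|\leq\Lambda$, where $\Lambda\geq1$. For every
measurable set $E$,
\[
\int_E Mf\leq|E|+3^n\|f\|_1\log\Lambda.
\]
\end{lemma}

\begin{proof}
Since $Mf\leq\Lambda$, the left hand side equals
$\int_0^\Lambda|E\cap\{Mf>\lambda\}|\,d\lambda$. Bound the integrand by $|E|$
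when $\lambda\leq1$ and by \eqref{e:weak} when $\lambda>1$.
\end{proof}

A nonnegative function on the line satisfies the Landau--Glaeser inequality
$(v')^2\leq2v\sup|v''|$; see \cite{Glaeser}. Versions with a maximal function
in place of the supremum appear in \cite{MK}, \cite{MS}, and a version with the
Laplacian appears in \cite{LN}. We need both features and an explicit constant.

\begin{lemma}[Landau--Glaeser inequality with a maximal function]\label{l:landau}
If $v\in C_c^\infty(\RR^n)$ and $v\geq0$, then
$|\nabla v|^2\leq6n\,v\,M(\Delta v)$ at every point.
\end{lemma}

\begin{proof}
We work at the origin. Write $m=M(\Delta v)(0)$, $B_t=B(0,t)$, and
\[
S(t):=\int v(t\theta)\,d\sigma(\theta),\qquad
T(t):=\frac nt\int v(t\theta)\,\theta\,d\sigma(\theta).
\]
By the divergence theorem, $T(t)$ is the average of $\nabla v$ over $B_t$.
Thus, $S(t)\to v(0)$ and $T(t)\to\nabla v(0)$ as $t\to0$. Apply Green's
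identity $\int_{B_t}h\Delta v=\int_{\partial B_t}(h\,\partial_\nu v
-v\,\partial_\nu h)$ with the harmonic functions $h=1$ and $h=y_j$. In the
second case the boundary integrand is $t^2\theta_j\,\partial_t(v(t\theta)/t)$.
Since $\partial B_t$ has area $n|B_t|/t$, we obtain
\[
S'(t)=\frac{t}{n|B_t|}\int_{B_t}\Delta v(y)\,dy,\qquad
T'(t)=\frac1{|B_t|}\int_{B_t}\frac yt\,\Delta v(y)\,dy.
\]
Hence $S(t)\leq v(0)+mt^2/(2n)$ and $|T'(t)|\leq m$. Because $v\geq0$, we also
have $|T(t)|\leq nS(t)/t$. Therefore,
\[
|\nabla v(0)|\leq|T(t)|+mt\leq\frac{n\,v(0)}{t}+\frac{3mt}{2}
\quad\text{for all }t>0.
\]
The infimum of the right hand side over $t$ is $\sqrt{6n\,v(0)\,m}$.
\end{proof}

\section{Choice of pole and decay of the Green function}\label{s:green}

Let $n\geq3$, let $\Omega\subset\RR^n$ be a bounded domain, and write
$\omega^p=\omega^p_\Omega$. Let $\Phi$ be the Newtonian kernel, with
$-\Delta\Phi=\delta_0$. We recall four classical facts.
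\begin{enumerate}
\item[(a)] If $\mu$ is a finite Borel measure and $s>0$, then the set of $x$
with $\sup_{t>0}t^{-s}\mu(B(x,t))=\infty$ has $\Haus^s$ measure zero
\cite[Theorem 6.9]{Mattila}.

\item[(b)] For $p,q\in\Omega$, Harnack's inequality gives
$\omega^p\leq C_{p,q}\,\omega^q$. If $\omega^q(F)>0$, then
$\sup_{p\in\Omega}\omega^p(F)=1$. Indeed, by L\'evy's zero-one law,
$\omega^p(F)\to1$ as $p$ runs along almost any Brownian path that exits
$\Omega$ through $F$.

\item[(c)] The \emph{Green function} $g:=\Phi*(\delta_p-\omega^p)$ is
nonnegative on $\RR^n$. It vanishes outside $\overline\Omega$ and at
$\omega^p$-a.e.~point of $\partial\Omega$ \cite[Chapter IV]{Landkof}.

\item[(d)] Jensen's formula for subharmonic functions \cite[Chapter 4]{AG}
gives, for $0<t<|x-p|$,
\[
\int g(x+t\theta)\,d\sigma(\theta)
=g(x)+\frac{1}{n|B(0,1)|}\int_0^t\frac{\omega^p(B(x,s))}{s^{n-1}}\,ds.
\]
\end{enumerate}

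The upper dimension may be determined by a set of tiny harmonic measure. Fact
(b) lets us give that set almost all of the mass. Gaussian forms of the decay
estimate below appear in \cite[Lemma 2.2]{CS} and \cite[Lemma 2.2]{BJ}.

\begin{lemma}[a good pole]\label{l:pole}
Suppose that $\udim\omega_\Omega>n-\rho$, where $0<\rho<2$, and let
$0<\epsilon<1$. There exist $p\in\Omega$, a Borel set $F\subset\partial\Omega$,
and $C<\infty$ such that $\omega^p(F)\geq1-\epsilon$ and
\begin{equation}\label{e:decay}
\omega^p(B(x,t))\leq Ct^{n-\rho},\qquad\int_{B(x,t)}g\leq Ct^{n+2-\rho}
\end{equation}
for all $x\in F$ and $0<t<\dist(p,\partial\Omega)$.
\end{lemma}

\begin{proof}
Fix $q\in\Omega$. By (a), the set where
$\sup_{t>0}t^{\rho-n}\omega^q(B(x,t))$ is infinite has dimension at most
$n-\rho$, so it does not carry $\omega^q$. Hence this supremum is bounded on
some Borel set $F\subset\partial\Omega$ with $\omega^q(F)>0$. By (b), we can
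choose $p$ with $\omega^p(F)\geq1-\epsilon$, and the first bound in
\eqref{e:decay} holds for this pole. By (c), after deleting a null set from $F$
we have $g=0$ on $F$. For $x\in F$, fact (d) now bounds the mean of $g$ over
$\partial B(x,t)$ by a constant times $\int_0^ts^{1-\rho}\,ds
=t^{2-\rho}/(2-\rho)$. Integration in polar coordinates gives the second bound.
\end{proof}

\section{Lower bounds on \texorpdfstring{$b_n$}{Bourgain's constant}}
\label{s:bounds}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to treat bounded domains. Indeed, let $\Omega_k$ be the component
of $\Omega\cap B(p,k)$ that contains $p$. A Brownian path from $p$ that exits
$\Omega$ also exits $\Omega_k$ at the same point for all large $k$. Thus, if
$F_k$ carries $\omega^p_{\Omega_k}$, then $\bigcup_kF_k$ carries
$\omega^p_\Omega$.

Let $\Omega$ be bounded, and suppose that $\udim\omega_\Omega>n-\rho$ for some
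$0<\rho<2$. We must show that $\rho\geq2/(1+6n3^n)$. Fix $0<\epsilon<1$, take
$p$ and $F$ from Lemma \ref{l:pole}, and write $\omega=\omega^p$. Below, $r>0$
is small, and constants $C$ may depend on everything except $r$.

\emph{Step 1: smoothing.}
Choose a ball $B_0\Subset\Omega$ centered at $p$ on which $g\geq1$. Replace $g$
by $u:=\chi+(1-\chi)g$, where $\chi\in C_c^\infty(B_0)$, $0\leq\chi\leq1$, and
$\chi=1$ near $p$. Then $u=g$ off $B_0$, $u\geq1$ on $B_0$, and
$\Delta u=\omega+\psi$ for some $\psi\in C_c^\infty(B_0)$. Let
$\varphi_r=r^{-n}\varphi(\cdot/r)$, where $\varphi$ is a smooth probability
density supported in $B(0,1)$. The function $v:=\varphi_r*u$ is smooth,
nonnegative, and compactly supported, and
\[
\Delta v=f_1+f_2+f_3,\qquad
f_1:=\varphi_r*(\omega|_F),\quad
f_2:=\varphi_r*(\omega|_{\RR^n\setminus F}),\quad
f_3:=\varphi_r*\psi.
\]
If $f_1(y)>0$, then $B(y,r)\subset B(x,2r)$ for some $x\in F$. Since
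$\varphi_r\leq Cr^{-n}$, \eqref{e:decay} gives $f_1(y)\leq Cr^{-\rho}$ and
$v(y)\leq Cr^{2-\rho}=:\tau$. For small $r$, we therefore have $\tau<1$ and
\begin{align}
&0\leq f_1\leq Cr^{-\rho},\qquad 1-\epsilon\leq\|f_1\|_1\leq1,\qquad
v\leq\tau\text{ where }f_1\neq0;\label{e:f1}\\
&0\leq f_2\leq Cr^{-n},\qquad\|f_2\|_1\leq\epsilon;\label{e:f2}\\
&|f_3|\leq C,\qquad v\geq1\text{ where }f_3\neq0.\label{e:f3}
\end{align}
Put $E:=\{\tau<v<1\}$. This set lies within distance $r$ of $\Omega$, so
$|E|\leq C$.

\emph{Step 2: the lower bound.}
Let $L$ be the nonnegative Lipschitz function that equals $\log(1/\tau)$ on
$\{v\leq\tau\}$, equals $\log(1/v)$ on $E$, and vanishes on $\{v\geq1\}$. By
\eqref{e:f1}--\eqref{e:f3}, we have $Lf_1=f_1\log(1/\tau)$, $Lf_2\geq0$, and
$Lf_3=0$. Integrating by parts,
\begin{equation}\label{e:lower}
\int_E\frac{|\nabla v|^2}{v}=-\int\nabla L\cdot\nabla v=\int L\,\Delta v
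\geq(1-\epsilon)(2-\rho)\log\frac1r-C.
\end{equation}

\emph{Step 3: the upper bound.}
Apply Lemma \ref{l:landau} to $v$ and Lemma \ref{l:log} to $f_1$ and $f_2$.
Since $Mf_3\leq C$,
\begin{equation}\label{e:upper}
\int_E\frac{|\nabla v|^2}{v}\leq6n\int_E(Mf_1+Mf_2+Mf_3)
\leq6n3^n(\rho+n\epsilon)\log\frac1r+C.
\end{equation}
Divide \eqref{e:lower} and \eqref{e:upper} by $\log(1/r)$ and let $r\to0$ to
get $(1-\epsilon)(2-\rho)\leq6n3^n(\rho+n\epsilon)$. As $\epsilon$ was
arbitrary, $2-\rho\leq6n3^n\rho$, which is the required bound on $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:abg}]
For $n=2$, \eqref{e:abg} reads $b_2\geq1$, which is proved in \cite{JW}. For
$n\geq3$, each of the numbers $3$, $4$, and $n$ is at most $(n-1)^2$. Hence
\[
\frac1{b_n}\leq\frac{1+6n3^n}{2}\leq4n3^n\leq(n-1)^{2n+4}
\leq(n-1)^{2n+6.12\sqrt n}.
\]
Finally, \eqref{e:main} gives $b_3\geq2/487$, $b_4\geq2/1945$, and
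$b_5\geq2/7291$.
\end{proof}

\begin{remark}[recovering Theorem \ref{t:cs}]
This remark is not needed above. The dependence on $n$ comes only from Step 3,
and the paraboloid count that opens the proof of \cite[Lemma 3.1]{CS} removes
it. Keep the notation of the proof, write $W=|\nabla v|^2/v$ on $E$, and let
$B$ be a ball containing the support of $v$.

Given $\alpha\geq1$ and $z\in B$, let $x$ maximize $v(x)-\alpha|x-z|^2/2$ over
$\RR^n$. Then $z=x-\nabla v(x)/\alpha$, which forces $x\in B$. Also
$D^2v(x)\leq\alpha I$, and $|\nabla v(x)|^2\leq2\alpha v(x)$ because the
maximum is at least $v(z)\geq0$. At points where $D^2v\leq\alpha I$, the map
$x\mapsto x-\nabla v(x)/\alpha$ has Jacobian
\[
0\leq\det(I-D^2v/\alpha)\leq e^{-\Delta v/\alpha}\leq e^{-f_3/\alpha}.
\]
With $Z_\alpha:=\{x\in E:W(x)>2\alpha\}$, the area formula therefore gives
$|B|\leq\int_{B\setminus Z_\alpha}e^{-f_3/\alpha}$. Since $f_3$ is bounded,
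is supported in $B_0$, vanishes on $E$, and has integral $-1$,
\[
|Z_\alpha|\leq\int\big(e^{-f_3/\alpha}-1\big)\leq\alpha^{-1}+C\alpha^{-2}.
\]
By Lemma \ref{l:landau}, $W\leq\Lambda+6nMf_2$ with $\Lambda=Cr^{-\rho}$. Thus,
\[
\int_EW\leq2\int_0^{\Lambda/2}|Z_\alpha|\,d\alpha+6n\int_EMf_2
\leq(2\rho+6n^23^n\epsilon)\log\frac1r+C,
\]
where we used $|Z_\alpha|\leq|E|$ for $\alpha<1$. Substituting this for
\eqref{e:upper} yields $2-\rho\leq2\rho$, and so $b_n\geq2/3$.
\end{remark}

\subsection*{Acknowledgement of AI use}
This note was written by Claude, an AI system.

\end{document}
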